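\documentclass[11pt]{article}
\usepackage[textwidth=6.2in,textheight=8.5in,centering]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz,enumitem,float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\chic}{\chi_{\mathrm c}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Planar signed graphs with any rational\\
circular chromatic number up to five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Zhou recently found a simple plane signed triangulation whose
circular chromatic number is $5$. We extend their theorem to a whole
interval: every rational $p/q\in[4,5]$ is the circular chromatic number
of such a triangulation on at most $35p$ vertices. This order is optimal
up to a constant factor. More generally, the circular chromatic numbers
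of simple planar signed graphs have no gaps: they include every rational
that is at least $2$ and less than their supremum. For each such rational
$r>4$, circular $r$-colorability of these graphs is NP-complete.
We do not determine the supremum itself.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A signed graph $(G,\sigma)$ is a graph $G$ in which the signature
$\sigma$ declares each edge positive or negative. Naserasr, Wang, and
Zhu~\cite{NWZ2021} extended Vince's circular chromatic
number~\cite{V1988} to signed graphs. We use the sign convention
of~\cite{WZ2026}, which is opposite to theirs. Let $r\ge2$, and let $d_r$
be the usual metric on the circle $\R/r\Z$. A map $\phi:V(G)\to\R/r\Z$ is
a \emph{circular $r$-coloring} if
\[
\begin{aligned}
 d_r(\phi(u),\phi(v))&\ge1 &&\text{for every negative edge }uv,\\
 d_r(\phi(u),\phi(v))&\le r/2-1 &&\text{for every positive edge }uv.
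\end{aligned}
\]
There is a least $r\ge2$ for which such a map exists, the
\emph{circular chromatic number} $\chic(G,\sigma)$. It is rational, and
its numerator in lowest terms is at most $2|V(G)|$~\cite{NWZ2021}.

Unsigned graphs correspond to the all-negative signature, and for
planar ones the possible values are known. Moser~\cite{M1997} realized
every rational in $[2,3]$, Zhu~\cite{Zhu1999} realized every rational in
$[3,4]$, and the four color theorem excludes larger values.

Less is known about the class $\SP$ of simple planar signed graphs.
Write $\chic(\SP)$ for the supremum of $\chic$ over this class.
Kardo\v{s} and Narboni~\cite{KN2021} showed that $\chic(\SP)>4$.
Naserasr, Wang, and Zhu~\cite{NWZ2021} found an example with value $14/3$
and observed that $\chic(\SP)\le6$. Gu and Zhu~\cite{GZ2022} then
realized all rationals in $[2,14/3]$. Recently Wang and
Zhou~\cite{WZ2026} proved that a triangulation on $85$ vertices has value
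$5$, and described a second example on $68$ vertices. In the other
direction, Naserasr~\cite{N2026}, building on work of
Jafari~\cite{J2026}, proved that each member of $\SP$ has value strictly
less than $6$.

To our knowledge, no value strictly between $14/3$ and $5$ has been
shown to occur. We extend the theorem of Wang and Zhou from the single
value $5$ to the entire interval.

\begin{theorem}\label{thm:main}
For every fraction $p/q\in[4,5]$ in lowest terms, there is a simple plane
signed triangulation $(G,\sigma)$ on at most $35p$ vertices with
$\chic(G,\sigma)=p/q$.
\end{theorem}

By the bound on the numerator, any example needs at least $p/2$ vertices.
Our second result describes all the values taken on $\SP$, in terms of
the unknown supremum.

\begin{theorem}\label{thm:nogap}
Every rational $r$ with $2\le r<\chic(\SP)$ is the circular chromatic
number of a simple planar signed graph.
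\end{theorem}

Thus the set of values is $\mathbb Q\cap[2,\chic(\SP))$, possibly
together with $\chic(\SP)$. Any future improvement of the lower bound
will automatically bring all smaller rationals with it. The same
threshold governs the complexity of the coloring problem.

\begin{theorem}\label{thm:complexity}
Let $r>4$ be rational. Either every simple planar signed graph has a
circular $r$-coloring, or it is NP-complete to decide whether a given one
does. In particular, the problem is NP-complete for $4<r<5$.
\end{theorem}

These results do not narrow the bounds $5\le\chic(\SP)\le6$.

Our proofs follow the set of distances that a two-terminal graph allows
between its terminals. This is the indicator method, used for
series-parallel graphs by Pan and Zhu~\cite{PZ2004} and for signed graphs
in~\cite{NWZ2021}. The main tool here is a planar operation that subtracts
$1$ from a sum of two such distances. Theorem~\ref{thm:main} also relies
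on the $30$-vertex gadget of Wang and Zhou.

Section~\ref{sec:construction} contains the construction and the proofs.
Section~\ref{sec:concluding} gives consequences for unsigned graphs and
returns to the supremum.

\section{The construction and its circular chromatic number}
\label{sec:construction}

\subsection{Two operations on indicators}\label{subsec:operations}

Fix a rational $r=p/q>2$ in lowest terms. Unless another circumference is
named, a \emph{coloring} is a circular $r$-coloring, and $d(u,v)$ is the
distance between the colors of $u$ and $v$. To \emph{switch} a vertex is
to change the sign of every edge at it. Adding $r/2$ to the color of that
vertex turns the colorings of the old signed graph into those of the new
one.

An \emph{indicator} is a simple signed graph $I$ with two distinct
\emph{terminals} $u,v$, which has a plane embedding with both terminals
on the outer face. Replacing edges of a planar graph by indicators
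preserves planarity. Let $Z(I)\subseteq[0,r/2]$ be the set of values of
$d(u,v)$ over all colorings of $I$. Rotations and reflections of the
circle preserve colorings. Hence a coloring of the two terminals extends
to $I$ exactly when their distance belongs to $Z(I)$.

The \emph{reach} of a colorable indicator is $\rho(I)=\sup Z(I)$.
We call $I$ \emph{full} if $Z(I)=[0,\rho(I)]$.

\begin{lemma}\label{lem:reach}
Let $I$ be a colorable indicator.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The reach $\rho(I)$ belongs to $Z(I)$ and is a multiple of $1/(2q)$.
\item If $\rho(I)=0$, then $\chic(I)=r$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \textup{(i)}, represent colors by real numbers. An edge requires the
difference of its two colors to lie in $[1,r-1]+r\Z$ if it is negative,
and in $[1-r/2,r/2-1]+r\Z$ if it is positive. The endpoints of all these
intervals are multiples of $1/(2q)$. Rounding up to a multiple of
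$1/(2q)$ is monotone and commutes with translation by such a multiple.
Therefore rounding all colors up gives another coloring.

Given $t\in Z(I)$, apply this to a coloring in which the terminals have
colors $0$ and $t$. Since $r/2$ is a multiple of $1/(2q)$, the rounded
value of $t$ is at most $r/2$, and so belongs to $Z(I)$. Thus the largest
multiple of $1/(2q)$ in $Z(I)$ is the maximum of $Z(I)$.

For \textup{(ii)}, suppose that $I$ has a circular $r'$-coloring with
$r'<r$, and multiply its colors by $r/r'$. Negative edges now have
distance at least $r/r'>1$, and positive edges have distance at most
$r/2-r/r'<r/2-1$. All constraints are strict, so we may move one terminal
slightly and obtain a coloring in which the terminals have different
colors. This contradicts $\rho(I)=0$.
\end{proof}

So it is enough to produce a colorable indicator of reach $0$. We use the
two operations in Figure~\ref{fig:operations}. Given indicators $I$ and
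$J$, form $I+J$ from a path $umv$ by replacing $um$ with $I$ and $mv$ with
$J$. To form $I*J$, take four vertices $m,u,v,x$, place copies of $I$ on
the pairs $mu$ and $mv$ and a copy of $J$ on $mx$, and add negative edges
$xu$ and $xv$. In both cases the terminals are $u$ and $v$.

The copies meet only in $m$, and each added edge joins vertices of
different copies other than $m$. Hence both graphs are simple. The figure
shows that they are indicators.

\begin{figure}[H]
\centering
\begin{tikzpicture}[
  every node/.style={font=\footnotesize},
  vertex/.style={circle,draw=black!65,fill=white,inner sep=1pt,
                 minimum size=14pt},
  piece/.style={draw=black!25,line width=5pt},
  negative/.style={draw=red,line width=.8pt}]
\begin{scope}
\draw[piece] (-1.5,0)--(1.5,0);
\node at (-.75,.35) {$I$};
\node at (.75,.35) {$J$};
\node[vertex] at (-1.5,0) {$u$};
\node[vertex] at (0,0) {$m$};
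\node[vertex] at (1.5,0) {$v$};
\node at (0,-1.8) {(a) $I+J$};
\end{scope}
\begin{scope}[xshift=6cm]
\draw[piece] (-1.7,0)--(0,1.1)--(1.7,0);
\draw[piece] (0,1.1)--(0,-1.1);
\draw[negative] (-1.7,0)--(0,-1.1)--(1.7,0);
\node at (-1.05,.85) {$I$};
\node at (1.05,.85) {$I$};
\node at (.3,0) {$J$};
\node[vertex] at (-1.7,0) {$u$};
\node[vertex] at (1.7,0) {$v$};
\node[vertex] at (0,1.1) {$m$};
\node[vertex] at (0,-1.1) {$x$};
\node at (0,-1.8) {(b) $I*J$};
\end{scope}
\end{tikzpicture}
\caption{The two operations. Gray bands stand for indicators and red
lines for negative edges.}
\label{fig:operations}
\end{figure}

\begin{lemma}\label{lem:operations}
Let $I$ and $J$ be colorable indicators of reach $a$ and $b$,
respectively.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $a+b\le r/2$, then $I+J$ is colorable and has reach $a+b$.
It is full if $I$ and $J$ are full.
\item If $a<1$, $b<1$ and $1\le a+b\le r-1$, then $I*J$ is colorable and
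has reach at most $a+b-1$. If moreover $I$ is full, then $I*J$ is full
and has reach exactly $a+b-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In \textup{(i)}, the triangle inequality gives $d(u,v)\le a+b$.
Conversely, for $t_1\in Z(I)$ and $t_2\in Z(J)$, the colors $-t_1,0,t_2$
on $u,m,v$ extend to a coloring with $d(u,v)=t_1+t_2$.

For \textup{(ii)}, consider a coloring $\phi$ of $I*J$ with $\phi(m)=0$.
Choose representatives $\phi(u),\phi(v)\in[-a,a]$ and $\phi(x)\in[-b,b]$.
After a reflection, $\phi(x)\le0$. The edge $xu$ gives
$|\phi(u)-\phi(x)|\ge1$. We cannot have $\phi(u)\le\phi(x)-1\le-1$,
because $a<1$. Hence $\phi(u)\ge\phi(x)+1\ge1-b$. The same holds for $v$,
so
\[
 \phi(u),\phi(v)\in[1-b,a]
 \qquad\text{and}\qquad d(u,v)\le a+b-1.
\]

Conversely, let $0\le t\le a+b-1$ and put
\[
 \phi(m)=0,\qquad \phi(x)=-b,\qquad \phi(u)=a,\qquad \phi(v)=a-t.
\]
The differences on $xu$ and $xv$ are $a+b$ and $a+b-t$. Both lie in
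$[1,r-1]$, so these edges are satisfied. By Lemma~\ref{lem:reach}(i), the
colors extend to the copies on $mx$ and $mu$. They extend to the copy on
$mv$ whenever $a-t\in Z(I)$. This holds for $t=0$, and it holds for every
$t$ in the stated range if $I$ is full. The resulting coloring has
$d(u,v)=t$.
\end{proof}

Together, the two operations add reaches modulo $1$. Since $I*J$ contains
only one copy of $J$, they can be iterated with linear growth.

\begin{lemma}\label{lem:rotation}
Let $Q$ be a full indicator on $n$ vertices with reach $\delta=s/N$ in
lowest terms, where $0<\delta<1$ and $\delta\le r-2$. For every
$i\in\{0,\ldots,N-1\}$, there is a full indicator of reach $i/N$ on at
most $(N+s)(n-1)+1$ vertices.
\end{lemma}
\begin{proof}
Let $b_k$ be the fractional part of $k\delta$. Put $J_1=Q$ and, for
$1\le k<N$,
\[
 J_{k+1}=
 \begin{cases}
  Q+J_k &\text{if }\delta+b_k<1,\\
  Q*J_k &\text{if }\delta+b_k\ge1.
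 \end{cases}
\]
As $\delta+b_k<\delta+1\le r-1$, Lemma~\ref{lem:operations} shows by
induction that $J_k$ is full and has reach $b_k$. Since $s$ and $N$ are
coprime, $b_1,\ldots,b_N$ are the numbers $i/N$ in some order.

The second operation is used exactly when the integer part of $k\delta$
increases, which happens $s$ times. So $J_N$ is made from $N+s$ copies of
$Q$. Each copy after the first adds $n-1$ vertices, and no other vertices
are added.
\end{proof}

\subsection{The basic indicator}\label{subsec:basic}

We need one full indicator that works throughout $4<r<5$. It is built
from the following gadget. Property (i) is Lemma~2.2 of~\cite{WZ2026},
and property (ii) is read off from the construction in Section~2.2 there.

\begin{lemma}[Wang and Zhou~\cite{WZ2026}]\label{lem:WZ}
There is a simple plane signed triangulation $\widehat H$ on $30$
vertices, with all-negative outer triangle $w_1w_2w_3$, such that:
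\begin{enumerate}[label=\textup{(\roman*)}]
\item for $4\le r<5$, each circular $r$-coloring of $\widehat H$ has
$d(w_1,w_2)<2$;
\item $\widehat H$ arises from a triangulation on $17$ vertices by
inserting a vertex of degree $3$ into each of $13$ faces.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:basic}
There is an indicator $Q$ on $58$ vertices such that $Z(Q)=[0,r/2-2]$
whenever $4<r<5$.
\end{lemma}
\begin{proof}
We first give $\widehat H$ a circular $4$-coloring with integer colors.
The dual of the triangulation in Lemma~\ref{lem:WZ}(ii) is a
$3$-connected cubic planar graph on $30$ vertices. Holton and
McKay~\cite{HM1988} proved that all such graphs on at most $36$ vertices
are Hamiltonian. A Hamiltonian cycle of the dual crosses every cycle of
the triangulation, so the vertices on either side of it induce a forest.

Color one forest from $\{0,2\}$ and the other from $\{1,3\}$, keeping the
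color along positive edges and changing it along negative edges. An edge
between the forests has distance $1$, which suits either sign when the
circumference is $4$. The $13$ remaining vertices can then be colored,
since each neighbor excludes just one of the four colors.

The vertices $w_1,w_2,w_3$ receive distinct colors, so two of them are
antipodal. By Lemma~\ref{lem:WZ}(i), these are not $w_1$ and $w_2$.
Exchanging the names $w_1,w_2$ if needed, assume that they are $w_1$ and
$w_3$. Rotation and reflection now give circular $4$-colorings of
$\widehat H$ in which $(w_1,w_2,w_3)$ has colors $(1,0,3)$ and $(1,2,3)$.

Take an all-negative $K_4$ on $u,v,x,y$. Insert copies of $\widehat H$
into the two faces at $xy$, with
\[
 (w_1,w_2,w_3)=(x,u,y)\qquad\text{and}\qquad(w_1,w_2,w_3)=(x,v,y).
\]
This gives an indicator $Q'$ with terminals $u,v$ and $4+2\cdot27=58$
vertices. It has a circular $4$-coloring $\psi$ in which $u,x,v,y$ have
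colors $0,1,2,3$. We claim that $Z(Q')=[2,r/2]$.

In any circular $r$-coloring, the colors of the $K_4$ divide the circle
into four arcs of length at least $1$. Two vertices that are opposite in
this cyclic order therefore have distance at least $2$. By
Lemma~\ref{lem:WZ}(i), neither $u$ nor $v$ is opposite to $x$. So $u$ is
opposite to $v$, and $d(u,v)\ge2$.

For the reverse inclusion, put $\delta=r/2-2$ and multiply $\psi$ by
$r/4$. Negative edges then have distance at least $r/4=1+\delta/2$, and
positive edges have distance at most $r/4=(r/2-1)-\delta/2$. Given
$t\in[0,\delta]$, move each of the antipodal colors of $u$ and $v$ by
$t/2$ toward the color of $x$. On every edge other than $uv$ the distance
changes by at most $\delta/2$, while $d(u,v)$ becomes $r/2-t\ge2$. The
result is a coloring, which proves the claim.

Let $Q$ be obtained from $Q'$ by switching $v$. This replaces $d(u,v)$ by
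$r/2-d(u,v)$, so $Z(Q)=[0,\delta]$.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $r=4$ take the all-negative $K_4$, and for $r=5$ take the $85$-vertex
triangulation of~\cite[Theorem~1.1]{WZ2026}. Now let $4<r=p/q<5$, and
write $\delta=r/2-2=s/N$ in lowest terms. Then $N\le2q$, and
\[
 N+s=N(r/2-1)\le p-2q<\tfrac35\,p.
\]
Lemmas~\ref{lem:basic} and~\ref{lem:rotation} give a colorable indicator
$J$ of reach $0$ on at most $57(N+s)+1\le35p$ vertices. By
Lemma~\ref{lem:reach}(ii), $\chic(J)=r$.

Fix a coloring of $J$, and add edges to obtain a simple plane
triangulation on the same vertices. Make a new edge negative if its ends
have distance at least $1$, and positive otherwise. Since $r/2-1\ge1$,
the coloring remains valid. The triangulation contains $J$, so its
circular chromatic number is exactly $r$.
\end{proof}

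For example, if $r=24/5$, the successive reaches are
$\frac25,\frac45,\frac15,\frac35,0$. The triangulation uses seven copies
of $Q$ and has $400$ vertices.

\subsection{Values below the supremum}\label{subsec:nogap}

For $r\ge5$ we know no full indicator of reach less than $1$, and an
arbitrary indicator may have holes in its set of distances. We therefore
replace Lemma~\ref{lem:rotation} by a descent that uses only the reach.

\begin{lemma}\label{lem:descent}
Let $r\ge3$ be rational. If some simple planar signed graph has no
circular $r$-coloring, then there is a colorable indicator of reach $0$.
\end{lemma}
\begin{proof}
Choose an uncolorable member of $\SP$ with as few edges as possible.
Switch so that some edge $uv$ is negative, and delete this edge. What
remains is a colorable indicator with terminals $u,v$, and all its
colorings have $d(u,v)<1$. By Lemma~\ref{lem:reach}(i), its reach is less
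than $1$.

By the same lemma, only finitely many reaches are possible. Let $I$ be a
colorable indicator whose reach $a$ is least, so that $a<1$. Suppose that
$a>0$, and let $j\ge1$ be the integer with $ja<1\le(j+1)a$. By
Lemma~\ref{lem:operations}(i), the sum $J$ of $j$ copies of $I$ is
colorable and has reach $ja$. As $(j+1)a<2\le r-1$,
Lemma~\ref{lem:operations}(ii) shows that $I*J$ is colorable and
\[
 \rho(I*J)\le a+ja-1<a.
\]
This contradicts the choice of $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogap}]
A single edge has value $2$. For $2<r<3$, an all-negative path of length
two, with its ends as terminals, is a full indicator of reach $r-2$.
Lemma~\ref{lem:rotation} then gives a colorable indicator of reach $0$.
For $3\le r<\chic(\SP)$, Lemma~\ref{lem:descent} gives one. In both
cases, Lemma~\ref{lem:reach}(ii) completes the proof.
\end{proof}

\subsection{The decision problem}\label{subsec:complexity}

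For each integer $k\ge2$, it is NP-complete to decide whether an unsigned
planar graph has a circular $(2+2/k)$-coloring. For even $k$ this is the
homomorphism problem for an odd cycle; see MacGillivray and
Siggers~\cite{MS2009}. For odd $k$ it is due to Dross, Foucaud, Mitsou,
Ochem, and Pierron~\cite{DFMOP2020}.

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
The rounding in Lemma~\ref{lem:reach} puts the problem in NP. Suppose
that some member of $\SP$ is uncolorable. Then $r<\chic(\SP)\le6$, and
Lemma~\ref{lem:descent} gives a colorable indicator $E$ of reach $0$. Let
$E^-$ be the sum of $E$ and a negative edge. Its terminals are
nonadjacent, and it imposes exactly the constraint of a negative edge.

Take an all-positive triangle $uvx$, and add copies of $E^-$ alongside
$xu$ and $xv$. This is an indicator with terminals $u,v$. When $x$ has
color $0$, the colors available to each terminal are $[1,r/2-1]$ and its
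negative. Points from different intervals have distance at least
$2>r/2-1$. The edge $uv$ therefore says exactly that both terminals use
the same interval. So this indicator is full, with reach
$r/2-2\in(0,1)$.

Write $r/2-2=s/N$ in lowest terms, and put $M=Nr/2=2N+s\ge5$. By
Lemma~\ref{lem:rotation}, there is a full indicator of reach $1/N$.
Switching one of its terminals gives an indicator $F$ with
$Z(F)=[r/2-1/N,\,r/2]$.

Given a simple unsigned planar graph $K$, replace each edge by $F$. The
resulting member of $\SP$ has size linear in that of $K$. It is colorable
if and only if $V(K)$ maps to $\R/r\Z$ with adjacent vertices at distance
at least $r/2-1/N$. After rescaling, such a map is a circular coloring of
$K$ with circumference
\[
 \frac{r}{r/2-1/N}=2+\frac{2}{M-1}.
\]
This proves NP-hardness. For $4<r<5$, the triangulation of Wang and Zhou
is an uncolorable member of $\SP$.
\end{proof}

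\section{Concluding remarks}\label{sec:concluding}

\paragraph{Unsigned graphs.}
Neither operation creates a positive edge, so Lemma~\ref{lem:rotation}
also applies to unsigned planar graphs. For $2<r<3$, start with the path
of length two. For $3<r<4$, start with $K_4-uv$. Here the colors of the
two nonterminals bound only one arc of length at least $2$. Its length
can be as large as $r-1$ and no larger, so the indicator is full with
reach $r-3$. For every nonintegral $r=p/q\in(2,4)$, we thus obtain
all-negative full indicators of each reach $i/q$ with $0\le i<q$. The
case $i=0$ recovers the theorems of Moser and Zhu.

It also follows that circular $r$-colorability of planar graphs is
NP-complete for every rational $2<r<4$, which answers a question
in~\cite{DFMOP2020}. The values $5/2$ and $3$ correspond to odd cycles,
so assume $q\ge2$ and $p\ge6$. The sum of an edge and a full indicator of
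reach $1-1/q$ allows every distance in $[1/q,1]$ and none below $1/q$.
The sum of two full indicators of reach $1/q$ allows exactly $[0,2/q]$.
In parallel, these two allow exactly $[1/q,2/q]$. Substitute this
indicator for every edge of a planar graph $K$. Rounding to multiples of
$1/q$ shows that the result is colorable if and only if $K$ has a
homomorphism to the square of the cycle $C_p$. For planar $K$ and
$p\ge6$, that problem is NP-complete~\cite{DFMOP2020}.

\paragraph{The supremum.}
We have not been able to decide whether $\chic(\SP)=5$. If equality
holds, the values on $\SP$ are precisely the rationals in $[2,5]$.
Otherwise, Lemma~\ref{lem:descent} gives a circular $5$-colorable
indicator whose terminals have the same color in all its circular
$5$-colorings. Theorem~\ref{thm:nogap} also offers a route to an upper
bound: to prove $\chic(\SP)\le r$ for a rational $r\ge2$, it suffices to
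show that the single value $r$ never occurs.

\end{document}
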